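\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\AL}{\textsf{AL}}
\newcommand{\SR}{\textsf{SR}}
\newcommand{\EG}{\textsf{EG}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Mo}{M^\circ}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Dynamics near the zeros and exponential growth]
{Dynamics near the zeros and Novikov's exponential growth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


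\begin{abstract}
Novikov conjectured that the incidence numbers of the complex attached to a closed Morse one form grow at most exponentially. Arnold asked for the same bound on the total number of instantons. We prove both estimates with probability one, for every Morse form, with no assumption of analyticity and none on the global dynamics, in two spaces. The first consists of the $C^\infty$ gradient like vector fields with a prescribed, degenerate, five jet at the zeros. The second consists of Riemannian metrics which are smooth away from the zeros and H\"older conormal at the zeros. The counting function of closed trajectories obeys the same bound, and in the second space so does the volume of the unstable manifolds. Both results come from a theorem on arbitrary vector fields with hyperbolic zeros. After a random $C^{1+\alpha}$ perturbation near the zeros, the duration of every trajectory is at most linear in its length, apart from a bounded number of passages near zeros of decreasing index.
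\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Consider a closed one form $\omega$ with non-degenerate zeros on a closed manifold $M$, and a vector field on which $\omega$ is negative away from the zeros. The Novikov complex counts the instantons, that is, the trajectories joining zeros of consecutive indices. Usually there are infinitely many. Novikov \cite{N93} conjectured that their algebraic number grows at most exponentially with the action $-\int\omega$. Arnold's stronger version concerns their total number, see \cite{A94, P96, P99}.

Burghelea and Haller \cite{BH} showed what such an estimate is good for. Under a growth condition on the unstable manifolds, the Laplace transform of the Novikov complex converges and can be compared with the twisted de Rham complex. The known supply of examples rests on the work of Pajitnov \cite{P96, P99}. It consists of specially constructed vector fields, which are dense in the $C^0$--topology.

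We prove that exponential growth holds almost surely. The main result, Theorem~\ref{T:main}, starts from an arbitrary vector field with hyperbolic zeros and perturbs it at random in an arbitrarily small neighborhood of the zeros. Elsewhere the dynamics may be as degenerate as one likes. We deduce that the conjectures of Novikov and Arnold are true for a prevalent smooth gradient like vector field with a suitable five jet at the zeros, see Theorem~\ref{T:smooth}. They are also true for a prevalent Riemannian metric of finite regularity at the zeros, see Theorem~\ref{T:metric}. We do not obtain prevalence among metrics which are smooth at the zeros too, see Remark~\ref{R:limit}.

This introduction continues with the definitions and precise statements. Sections~\ref{S:local} to \ref{S:prev} and an appendix contain the proofs.

\subsection{Asymptotically linear vector fields}\label{SS:AL}

Throughout, $M$ is a closed smooth manifold of dimension $n\geq2$. Volumes, and the length $|\gamma|$ of a curve, refer to a fixed smooth metric. For a vector field $X$ we write $\X$ for the set of zeros, $\Mo:=M\setminus\X$, and $\ph_t$ for the flow.

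\begin{definition}[Asymptotic linearity, \AL]
A continuous vector field $X$ satisfies \AL\ if $\X$ is finite, $X$ is smooth on $\Mo$, and the following holds in a chart centered at each $p\in\X$. There is a matrix $A=A_p$ without eigenvalues on the imaginary axis such that, for all multi-indices $a$,
\[
\partial^a\bigl(X(x)-Ax\bigr)=o\bigl(|x|^{1-|a|}\bigr)\qquad\text{as }x\to0.
\]
\end{definition}

Every smooth vector field with hyperbolic zeros satisfies \AL. Conversely, \AL\ implies that $X$ is $C^1$ with hyperbolic zeros. So $p$ has an unstable manifold $W^-_p$ and a stable manifold $W^+_p$, both of class $C^1$. We set $\ind(p):=\dim W_p^-$. An \emph{instanton} is a trajectory from $p$ to $p'$ with $\ind(p)-\ind(p')=1$.

Using the real Jordan form with small off-diagonal entries, we choose the coordinates $x=(y,z)$ so that $A=\diag(A',A'')$ and
\begin{equation}\label{E:adapt}
\langle A'y,y\rangle>0,\qquad\langle A''z,z\rangle<0,\qquad|Ax|^2+\langle x,A^2x\rangle>0
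\end{equation}
for non-zero $y$, $z$ and $x$. After rescaling, the charts contain disjoint balls $|x|\leq2$. The \emph{depth} of a point of $\Mo$ is $\ell(x):=\log(1/|x|)$ in the balls $|x|<1$, and $\ell:=0$ elsewhere.

\subsection{Random perturbations}\label{SS:random}

Fix a smooth function $\chi\geq0$, not identically zero, with support in $(0,\vartheta)$. Here $\vartheta\in(0,1)$ is a small number which depends only on the matrices $A_p$. For an integer $k_*\geq0$ put, in the chart at $p$,
\begin{equation}\label{E:noise}
Y_\zeta(x):=\sum_{k\geq k_*}e^{-(1+\alpha)k}\,\chi(\ell(x)-k)\,\zeta_{p,k},
\qquad\alpha:=\frac1{8n(n+1)},
\end{equation}
and extend by zero. The vectors $\zeta_{p,k}$ are independent and uniformly distributed in $[-1,1]^n$. We denote the compact space of all $\zeta$ by $\Omega$, and set $X_\zeta:=X+Y_\zeta$. The field $Y_\zeta$ is smooth on $\Mo$ and of class $C^{1+\alpha}$ on $M$. As $k_*\to\infty$ its support shrinks to $\X$ and its $C^1$--norm tends to zero.

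\begin{definition}[Slow recurrence, \SR]
A vector field with \AL\ satisfies \SR\ if there is $K$ such that, for every compact arc $\gamma$ of a trajectory in $\Mo$ and every $h\geq K(1+|\gamma|)$:
\begin{enumerate}
\item the successive components of $\{t\mid\ell(\gamma(t))>h\}$ are spent near zeros of strictly decreasing index;
\item the time which $\gamma$ spends in $\{\ell\leq h\}$ is at most $Kh$.
\end{enumerate}
\end{definition}

This is a condition on all trajectories. It excludes trajectories from $p$ to $p'$ with $\ind(p)\leq\ind(p')$, and it bounds the period of a closed trajectory by a constant times its length.

\begin{definition}[Exponential growth, \EG]
A vector field with \AL\ satisfies \EG\ if $W_p^-$ and $W^+_{p'}$ are transversal along every instanton, and if there is $C$ such that, for all $R\geq0$:
\begin{enumerate}
\item there are at most $Ce^{CR}$ instantons of length at most $R$;
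\item for each $p\in\X$, the part of $W_p^-$ joined to $p$ by trajectories of length less than $R$ has volume at most $Ce^{CR}$.
\end{enumerate}
\end{definition}

In sections~\ref{S:SR} and \ref{S:EG} we prove

\begin{theorem}\label{T:main}
Suppose $X$ satisfies \AL. Let $k_*$ be such that no $X_\zeta$ vanishes on $\Mo$, as is the case for all large $k_*$. Then $X_\zeta$ satisfies \SR\ and \EG\ for almost every $\zeta$.
\end{theorem}

\subsection{Lyapunov forms and counting functions}\label{SS:count}

A \emph{Lyapunov form} for $X$ is a smooth closed one form $\omega$ on $\Mo$ with $\omega(X)<0$, such that near each zero $\omega=df$ with $f$ and $|x|\,|df|$ bounded. The last requirement is automatic if $\omega$ is smooth on $M$. The \emph{action} of a curve is $-\omega(\gamma):=-\int_\gamma\omega$.

Let $\fc$ be a free homotopy class of loops in $M$. Suppose that the pairs $(x,t)\in\Mo\times(0,\infty)$ which describe closed trajectories in $\fc$ form a compact set. Then we let $\mathbb P(\fc)$ be its Fuller index \cite{F67}. If these trajectories are non-degenerate, this is the counting function of \cite{BH},
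\[
\mathbb P(\fc)=\sum_{\gamma\in\fc}\frac{\operatorname{sign}\det(1-P_\gamma)}{\mult(\gamma)},
\]
where $P_\gamma$ is the linearized return map and $\mult(\gamma)$ the multiplicity. In general the same formula applies after a small perturbation.

\begin{definition}[Novikov property, \NP]
A vector field with Lyapunov form $\omega$ satisfies \NP\ if every trajectory joining two zeros lowers the index, all instantons are transversal, all $\mathbb P(\fc)$ are defined, and there is $C$ such that for all $R\geq0$
\[
\#\{\text{instantons }\gamma\mid-\omega(\gamma)\leq R\}+\sum_{-\omega(\fc)\leq R}|\mathbb P(\fc)|\leq Ce^{CR}.
\]
\end{definition}

No signs are attached to the instantons here. So \NP\ contains Arnold's version of the conjecture, and with it Novikov's. In section~\ref{SS:closed} we show

\begin{proposition}\label{P:NP}
Suppose $X$ satisfies \AL, \SR\ and \EG, and let $\omega$ be a Lyapunov form. Then $|\gamma|\leq C(1-\omega(\gamma))$ for all arcs of trajectories, and $X$ satisfies \NP.
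\end{proposition}

\begin{remark}\label{R:laplace}
In this situation let $\eta$ be any closed complex one form on $M$. Since $|\eta(\gamma)|\leq C|\gamma|$, the quantities
\[
\sum_{\text{instantons }\gamma}\bigl|e^{(\eta+t\omega)(\gamma)}\bigr|,\qquad
\sum_{\fc}\bigl|\mathbb P(\fc)\,e^{(\eta+t\omega)(\fc)}\bigr|,\qquad
\int_{W_p^-}\bigl|e^{\int_p^x(\eta+t\omega)}\bigr|\,d\mathrm{vol}(x)
\]
are finite for all large $t$. Thus the three Laplace transforms introduced in \cite{BH} converge absolutely. The second sum runs over homotopy classes. In \cite{BH} its convergence is obtained only after collecting the terms in each homology class.
\end{remark}

\subsection{Prevalence}\label{SS:prev}

Let $\mathcal O$ be an open subset of an affine space over a Fr\'echet space $V$. Following \cite{HSY}, a property is \emph{prevalent} in $\mathcal O$ if it holds outside a Borel set $B\subseteq\mathcal O$ of the following kind. There is a compactly supported probability measure on $V$ for which $\{v\mid a+v\in B\}$ is a null set, for every point $a$ of the affine space. A prevalent property holds on a dense set.

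Let $\omega$ be a Morse form, that is, a smooth closed one form on $M$ with non-degenerate zeros, and let $\X$ be its zero set. At each zero fix Morse coordinates, so that $\omega$ is a negative constant multiple of $\langle Ax,dx\rangle$ with $A(y,z)=(y,-z)$. Consider the polynomial vector field
\begin{equation}\label{E:model}
X_0:=|x|^2Ax-(1-|x|^2)\langle x,Ax\rangle\,x.
\end{equation}
Its trajectories are those of the standard saddle $Ax$, drawn on a different radial scale. Let $\mathcal V$ be the set of $C^\infty$ vector fields on $M$ which have the five jet of $X_0$ at every zero and satisfy $\omega(X)<0$ on $\Mo$. This is a non-empty open subset of an affine subspace of finite codimension in the space of all smooth vector fields. Indices are understood to be the Morse indices of $\omega$.

\begin{theorem}\label{T:smooth}
For every Morse form $\omega$, a prevalent $X\in\mathcal V$ satisfies \NP, and all its stable and unstable manifolds meet transversally in $\Mo$.
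\end{theorem}

Nothing is lost in using the model \eqref{E:model}. Every smooth gradient like field which equals $Ax$ near the zeros has the same counting functions as some member of $\mathcal V$, see section~\ref{SS:pfsmooth}.

For Riemannian gradients, fix a smooth metric $g_0$ and a number $0<\alpha'<\alpha$. Let $\mathcal G$ be the set of continuous metrics $g$ on $M$ which are smooth on $\Mo$ and satisfy
\[
\partial^a(g^{-1}-g_0^{-1})=O\bigl(|x|^{\alpha'-|a|}\bigr)
\]
at every zero, for all $a$. The tensors $g^{-1}$ form an open subset of an affine space over the Fr\'echet space defined by these estimates. Every smooth metric which agrees with $g_0$ at the points of $\X$ belongs to $\mathcal G$.

\begin{theorem}\label{T:metric}
For every Morse form $\omega$, every $g_0$, and a prevalent $g\in\mathcal G$, the vector field $-\grad_g\omega$ satisfies \SR, \EG\ and \NP.
\end{theorem}

These gradients also obey the growth condition of \cite{BH}, which bounds the volume of the intrinsic ball of radius $r$ in $W_p^-$. Indeed, the points of that ball are reached from $p$ with action at most $Cr$.

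\begin{remark}\label{R:limit}
The proof needs a perturbation which, at distance $r$ from a hyperbolic zero, is not much smaller than $r^{1+\alpha}$. Theorem~\ref{T:smooth} keeps smoothness and gives up hyperbolicity of the zeros. Theorem~\ref{T:metric} does the opposite. Whether \NP\ is prevalent among metrics that are smooth on all of $M$ is not decided here. Neither is \cite[Conjecture~1]{BH}, which asks for perturbations vanishing near the zeros. In Theorems~\ref{T:main} and \ref{T:metric} we make no claim about transversality when the indices differ by two or more.
\end{remark}

\subsection{Relation with earlier work}\label{SS:earlier}

Arnold \cite{A90} proved that the intersections of a submanifold with the iterates of another one, under a smooth map, grow at most exponentially for almost every member of a sufficiently rich family of submanifolds. Kozlovskii \cite{K92} showed that exceptions occur. Arnold's argument uses the Lipschitz constant of the map. The return map of a flow with zeros has none, since a passage at depth $h$ can stretch by $e^{Ch}$. Pajitnov avoids this difficulty by making the return map cellular. He obtains rational incidence series \cite{P99}, whose radius of convergence may be arbitrarily small \cite{P19}. For prevalent bounds on periodic points of smooth maps see \cite{KH}.

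Our main task is therefore to prove \SR, after which an averaging argument in Arnold's spirit gives \EG. A property like \SR\ cannot be expected to be generic in Baire's sense. For a generic geometric Lorenz attractor, the measures on closed trajectories accumulate at the zero \cite{STW}.

The difficulty is that the same perturbation acts on every passage of a trajectory, so the passages are not independent. We assign weights of bounded total mass to pieces of trajectories, one scale at a time. A piece which stays at depth at most $h$ does not feel the perturbation at greater depth. If its ends lie near zeros of non-decreasing index, it is then unlikely to continue much deeper at both ends. So we can afford to increase the weight of the pieces which do. The weights of longer pieces are products of these increased weights, and forming products requires no independence. The bound on the total mass then limits the number of deep passages of every trajectory.

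Moving to a finer scale dilutes the weights. We control this by polynomial approximation, as in Yomdin's work \cite{Y87}, and by counting the small singular values of the linearized orbit equation. Such counts are used by Luo and Yang \cite{LY}, and in \cite{DN}, to construct symbolic extensions. The versions needed here are proved below. The change of radial scale behind \eqref{E:model} is analogous to the exponential gluing profile of \cite{HWZ}.

\section{The flow near the zeros}\label{S:local}

This section collects the local estimates. Until the end of section~\ref{SS:volume}, $X$ and $k_*$ are as in Theorem~\ref{T:main}, and $\ph_t$ is the flow of $X_\zeta$. Unless otherwise stated, $c$ and $C$ denote positive constants independent of $\zeta$, and all limits are uniform in $\zeta$.

\subsection{The cylindrical metric}\label{SS:cyl}

Equip $\Mo$ with a metric equal to $|dx|^2/|x|^2$ in the unit balls. It has bounded geometry. Distances and diameters in $\Mo$ refer to this metric, and $\ell$ is $1$--Lipschitz. By \AL\ and \eqref{E:noise},
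\begin{equation}\label{E:rescale}
e^kX_\zeta(e^{-k}x)\longrightarrow Ax\quad\text{in }C^\infty_{\rm loc}(\R^n\setminus0)\quad\text{as }k\to\infty.
\end{equation}
Hence the cylindrical speed of $X_\zeta$ lies between $c$ and a constant $\Lambda\geq1$. Moreover, for $|t|\leq1$ the derivatives of $\ph_t$ of each order, in normal coordinates, are uniformly bounded.

For a sufficiently large $h_0$ and some $\lambda>0$, the following hold in the ball $U_p:=\{|x|<e^{2\Lambda-h_0}\}$, with Euclidean norms.

\smallskip
(a) Along trajectories, $\frac{d^2}{dt^2}|x|^2\geq\lambda^2|x|^2$. This follows from \eqref{E:adapt}. Consequently, on an arc in $U_p$ each set $\{\ell>h\}$ is an interval. An arc in $U_p$ on which $\ell$ varies by at most $H$ has duration at most $C(1+H)$. Every arc in $U_p$ has length at most $C$.

(b) The local stable manifold is a $C^1$ graph $y=\psi(z)$ with $\psi(0)=0$, $|d\psi|\leq1$, and $d\psi(z)\to0$ as $z\to0$. Along it $|x|$ decreases, so its part in a ball around $p$ depends only on the vector field in that ball. The function $|y-\psi(z)|$ is non-decreasing along trajectories. Indeed, by invariance of the graph, the derivative of $y-\psi(z)$ is $A'(y-\psi(z))$ up to a small multiple of $|y-\psi(z)|$.

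(c) Let $v=(v^y,v^z)$ solve the variational equation along an arc in $U_p$, or be the difference of two such arcs. The cone $|v^z|\leq|v^y|$ is invariant and expanded in forward time, and the opposite cone in backward time. Therefore
\begin{equation}\label{E:cone}
|v^y(0)|\leq e^{-\lambda t}|v^y(t)|+|v^z(0)|,\qquad
|v^z(t)|\leq|v^y(t)|+e^{-\lambda t}|v^z(0)|.
\end{equation}

\subsection{The effect of one parameter}\label{SS:shell}

Near $p$ consider the region
\[
\mathcal C^+_{p,k}:=\bigl\{k-2\Lambda-6<\ell<k,\ |y|<\theta|z|\bigr\}.
\]
On it define $\Theta^+(x,\zeta):=e^k\,(y-\psi(z))(\ph_{t_*}x)$. This function vanishes exactly on the local stable manifold.

\begin{lemma}\label{L:shell}
There are $\theta,t_*,C_0>0$ such that the following hold for all large $k$ and all $x\in\mathcal C^+_{p,k}$.
\begin{enumerate}
\item The depth of $\ph_tx$ has positive derivative on $[0,t_*]$ and exceeds $k+3$ at $t_*$.
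\item The map $\zeta_{p,k}\mapsto\ph_{t_*}x\in\R^n$ multiplies Euclidean distances by at least $ce^{-(1+\alpha)k}$.
\item The function $\Theta^+$ is $C^1$ in $(x,\zeta_{p,k})$, with bounded cylindrical derivative in $x$. There is a matrix $B'(x)$, independent of $\zeta$, with $|B'(x)^{-1}|\leq C_0$ and
\[
\bigl|e^{\alpha k}\,\partial\Theta^+/\partial\zeta_{p,k}-(B'(x),0)\bigr|\leq1/(4C_0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Along the linear trajectory $\bar x_t:=e^{tA}(0,z)$ the depth grows at a rate between two positive constants $c_1$ and $C$. Choose $t_*$ so that it grows by more than $2\Lambda+10$. As $k\to\infty$ and $\theta\to0$, the distance from $\ph_tx$ to $\bar x_t$ tends to zero on $[0,t_*]$, and $d\ph_t$ tends to $e^{tA}$, by \eqref{E:rescale}. This gives (1).

By variation of constants, $e^{(1+\alpha)k}\,\partial\ph_{t_*}(x)/\partial\zeta_{p,k}$ differs arbitrarily little from
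\[
B(x):=\int_0^{t_*}\chi(\ell(\bar x_t)-k)\,e^{(t_*-t)A}\,dt=\diag(B'(x),B''(x)).
\]
The integrand is supported in an interval of length at most $\vartheta/c_1$. We fix $\vartheta$ so that $|e^{\tau A}-1|\leq1/2$ for $|\tau|\leq\vartheta/c_1$. Then $B(x)$ and its inverse are bounded by some $C_0$. Since the cube is convex, (2) follows. By (b), the restriction of $\psi$ to $|z|<e^{-k-3}$ is independent of $\zeta_{p,k}$, and its derivative tends to zero. This gives (3).
\end{proof}

Reversing time we get regions $\mathcal C^-_{p,k}$ and functions $\Theta^-$ for the unstable manifolds, with the roles of $y$ and $z$ exchanged. We use the same constants for both.

\subsection{The volume of a passage}

For $x\in U_p$ and $t>0$ with $\ph_{[0,t]}x\subseteq U_p$, let $\mathcal J(x,t)$ be the Euclidean $(n+1)$--dimensional Jacobian of $(x,t)\mapsto(x,\ph_tx)$.

\begin{lemma}\label{L:passage}
We have $\iint\mathcal J\,dx\,dt\leq C$. If a $q$--vector $\Xi$ at $x$ is a wedge product of $X_\zeta(x)$ with $q-1$ vectors, then $|(\ph_t)_*\Xi|\leq\mathcal J(x,t)\,|\Xi|/|X_\zeta(x)|$.
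\end{lemma}

\begin{proof}
By \eqref{E:cone}, $(y(t),z(0),t)$ are global coordinates on the set of pairs $(x,t)$. The derivatives of $(x,\ph_tx)$ with respect to $y(t)$ and $z(0)$ are bounded. The derivative with respect to $t$ is $(v(0),v(t)+X_\zeta(\ph_tx))$, where $v$ solves the variational equation with $v^z(0)=0$ and $v^y(t)=-X^y_\zeta(\ph_tx)$. Applying \eqref{E:cone} to $v$ and to $v+X_\zeta$ shows that this derivative is $O(e^{-\lambda t})$. The first claim follows.

For the second, write $\Xi$ as a multiple of $X_\zeta\wedge e_1\wedge\dots\wedge e_{q-1}$, with $e_i$ orthonormal and orthogonal to $X_\zeta$. Complete the $e_i$ to an orthonormal basis. The image of this $q$--vector under $\ph_t$ is a component of $(0,X_\zeta)\wedge\bigwedge_{i\leq n}(e_i,d\ph_te_i)$, which has norm $\mathcal J$.
\end{proof}

\section{Segments and bridges}\label{S:segments}

We now discretize time. Sections~\ref{SS:sing} and \ref{SS:cover} estimate how many essentially different orbits there are. Section~\ref{SS:bridge} bounds the probability that one of them continues deep towards a zero at both ends.

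\subsection{Small singular values}\label{SS:sing}

A \emph{segment} is a finite sequence $\gamma=(x_t)$ in $\Mo$, indexed by an interval of integers, with $x_{t+1}=\ph_1x_t$. We write $N=N(\gamma)$ for the number of its points, and $|\gamma|$ for the length of the arc through them. The distance between two sequences with the same number of points is the largest distance between corresponding points.

Consider the operator
\[
D_\gamma:(v_t)\longmapsto(v_{t+1}-d\ph_1v_t)
\]
with respect to the cylindrical $\ell^2$--norms. Its \emph{singular values} are the square roots of the $n(N-1)$ eigenvalues of $D_\gamma D_\gamma^*$. Let $m(\gamma;\sigma)$ be the number of those which are less than $\sigma$. We use the scales
\[
h_j:=\beta^jh_0,\qquad\beta:=1+\frac1{4(n+1)},\qquad\kappa:=\frac{\beta-1}8.
\]
Note that $n\alpha=4\kappa$.

\begin{lemma}\label{L:sing}
If $\gamma$ is divided into consecutive segments $\gamma_I$, then $\sum_Im(\gamma_I;\sigma)\leq m(\gamma;\sigma)$. Moreover, for every $a>0$,
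\[
\sum_{j\geq0}h_j\,m(\gamma;e^{-ah_j})\leq CN/a.
\]
\end{lemma}

\begin{proof}
The operator $\bigoplus D_{\gamma_I}^*$ is the restriction of $D^*_\gamma$ to a subspace. So the first claim is the min--max principle. In orthonormal bases $D_\gamma$ has a maximal minor equal to $1$. Hence the product of the singular values $\sigma_i$ is at least $1$, by the Cauchy--Binet formula. They are bounded from above, so $\sum_i\log^+(1/\sigma_i)\leq CN$. Finally, the sum of the $h_j$ with $ah_j<\log(1/\sigma_i)$ is at most $C\log^+(1/\sigma_i)/a$.
\end{proof}

\subsection{Coverings and weights}\label{SS:cover}

In appendix~\ref{A:cover} we prove

\begin{proposition}\label{P:cover}
For every integer $s\geq1$ there is $C_s$ such that the following holds for all sufficiently small $\delta$, all $N\leq\delta^{-1/4}$ and all $\zeta$. Let $\Gamma$ be a set of segments with $N$ points, of diameter at most $4\Lambda\delta$. Suppose that
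\[
m(\gamma;\delta^{1/4})\leq m\quad\text{and}\quad m(\gamma;\delta^s)\leq m'\qquad\text{for all }\gamma\in\Gamma.
\]
Then, for $\delta^s\leq\eta\leq1$, the set $\Gamma$ is a union of at most $(2N)^{C_s(m+1)}\eta^{-n-m'}$ sets of diameter at most $\eta$.
\end{proposition}

A \emph{word} is a finite sequence in a fixed countable dense subset of $\Mo$. It \emph{$\delta$--shadows} a segment if their distance is less than $\delta$. A \emph{weight} is a non-negative function on words such that the words starting in any ball of radius one have total weight at most $1$. By bounded geometry, the words starting in any set of bounded diameter then have bounded total weight.

\begin{lemma}\label{L:start}
Given $N_0\geq2$ and $0<\delta<1/2$, there are a number $D$ and a weight, both independent of $\zeta$, with the following property. Every segment with at most $N_0$ points is $\delta$--shadowed by a word whose weight is at least $(\delta/N_0)^C$ if the segment starts in $\{\ell>D\}$, and at least $(\delta/N_0)^C/D$ otherwise. The constant $C$ does not depend on $N_0$ or $\delta$.
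\end{lemma}

\begin{proof}
First consider the linear flow, with initial points in a ball of radius one. By scaling we may assume that $|x|$ is comparable to $1$. Decompose $x=\sum x^i$ according to the real parts $\lambda_i$ of the eigenvalues of $A$. For $0\leq t\leq N_0$ the norm $|e^{tA}x^i|$ equals $e^{\lambda_it}|x^i|$ up to a factor $N_0^C$. Replace $x^i$ by $0$ if $|x^i|<\delta e^{-C'N_0}$. Otherwise round it, with relative error $\delta N_0^{-C'}$. For large $C'$ this moves the segment by less than $\delta/4$. At most $(N_0/\delta)^C$ rounded points are needed.

By \eqref{E:rescale}, a segment which starts deep enough is $\delta/4$--close to the linear one. So, for each sufficiently deep ball of radius one, a list of $(N_0/\delta)^C$ words shadows all segments starting there. For any other ball some finite list does so, by compactness. Cover $\Mo$ by the unit balls centered at a maximal $1$--separated set. Only finitely many are not deep. Spread the mass $c$ evenly over each list.
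\end{proof}

\subsection{Bridges}\label{SS:bridge}

\begin{definition}[Bridge]
A segment $(x_a,\dots,x_b)$ in $\{\ell\leq h_j\}$ is a \emph{$j$--bridge} if there are zeros $p,p'$ with $\ind(p)\leq\ind(p')$ such that the following holds. The forward continuation $x_{b+1},x_{b+2},\dots$ stays near $p'$ at depth greater than $h_j$ until it reaches a depth greater than $h_{j+1}$. The backward continuation $x_{a-1},x_{a-2},\dots$ does the same near $p$.
\end{definition}

Put $k_j:=\lceil h_j+\Lambda+2\rceil$. Let $\zeta^{(j)}$ be obtained from $\zeta$ by setting $\zeta_{p,k}=0$ for all $k\geq k_j$. The segments in $\{\ell\leq h_j\}$, and their singular values, depend only on $\zeta^{(j)}$. Being a $j$--bridge depends only on $\zeta^{(j+1)}$.

Fix $0<\eps\leq\kappa$ with $1/\eps$ an integer. Constants $c$ and $C$ will not depend on $\eps$ or $j$, but the meaning of ``large $j$'' will depend on $\eps$. Set
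\[
\delta_j:=e^{-\eps h_j},\qquad m_j(\gamma):=m(\gamma;e^{-\eps h_j/5}),\qquad m_j'(\gamma):=m(\gamma;e^{-h_j/\eps}).
\]
We apply Proposition~\ref{P:cover} with $\delta=\delta_j$, $s=\eps^{-2}+1$ and $N\leq2^{j+1}$. For large $j$ it is applicable, and
\begin{equation}\label{E:pref}
(2N)^{C_s(m+1)}\leq e^{\eps^2h_j(m+1)}.
\end{equation}

For a word $u$ with at most $2^j$ letters, let $E_j(u,m)$ be the event that $u$ $\delta_j$--shadows a $j$--bridge $\gamma$ with $m_j(\gamma)\leq m$ and $m'_j(\gamma)=0$. For longer words it is empty. It is the projection of a $\sigma$--compact subset of $\Omega\times\Mo$, hence Borel, and it depends only on $\zeta^{(j+1)}$.

\begin{lemma}\label{L:bridge}
For large $j$ and every value of $\zeta^{(j)}$, the conditional probability of $E_j(u,m)$ is at most $\exp\bigl(\eps^2h_j(m+1)-2\kappa h_j\bigr)$.
\end{lemma}

\begin{proof}
Write $k=k_j$ and $\eta:=e^{h_j-h_{j+1}}=e^{-8\kappa h_j}$. Let $\Gamma_0$ be the set of segments in $\{\ell\leq h_j\}$ which are $\delta_j$--shadowed by $u$ and have $m_j\leq m$ and $m_j'=0$. Let $\Gamma$ consist of their shifts $\ph_\tau\gamma$ with $0\leq\tau\leq\delta_j$. Both sets are determined by $\zeta^{(j)}$. A shift conjugates $D_\gamma$ by $d\ph_\tau$, and so changes the singular values by a bounded factor. Thus Proposition~\ref{P:cover} covers $\Gamma$ by at most $e^{\eps^2h_j(m+1)}\eta^{-n}$ sets of diameter at most $\eta$.

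In each set choose a segment, with first point $x^-$ and last point $x^+$. Call the set \emph{marked} if $x^-\in\mathcal C^-_{p,k}$ and $x^+\in\mathcal C^+_{p',k}$ with $\ind(p)\leq\ind(p')$, and if
\begin{equation}\label{E:marked}
|\Theta^-(x^-,\zeta)|+|\Theta^+(x^+,\zeta)|\leq C\eta.
\end{equation}

Suppose $\gamma\in\Gamma_0$ is a $j$--bridge. By (b), we have $|y-\psi(z)|\leq2e^{-h_{j+1}}$ at the last point of every shift of $\gamma$, and also at its image under $\ph_{t_*}$. Hence the $\eta$--neighborhood of this last point lies in $\mathcal C^+_{p',k}$, and $|\Theta^+|\leq C\eta$ on it. The same applies to the first point. So every set containing a shift of $\gamma$ is marked. The speed is bounded from below, and hence at least $c\delta_j/\eta$ sets are marked.

Now fix one set. Let $\xi$ consist of the $y$--components of $\zeta_{p',k}$ and the $z$--components of $\zeta_{p,k}$. Their number is $\ind(p')+n-\ind(p)\geq n$. Fix all other parameters. By Lemma~\ref{L:shell}(3), the map $\xi\mapsto(\Theta^+(x^+,\zeta),\Theta^-(x^-,\zeta))$ multiplies distances by at least $e^{-\alpha k}/(2C_0)$. This includes the case $p=p'$. Therefore \eqref{E:marked} has probability at most $(C\eta e^{\alpha k})^n\leq C\eta^ne^{4\kappa h_j}$.

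Markov's inequality now bounds the probability of $E_j(u,m)$ by
\[
Ce^{\eps^2h_j(m+1)}\,e^{4\kappa h_j}\,\eta/\delta_j\leq Ce^{\eps^2h_j(m+1)}\,e^{-3\kappa h_j}.\qedhere
\]
\end{proof}

\section{Slow recurrence}\label{S:SR}

Let $b_j(\gamma)$ be the number of $j$--bridges contained in a segment $\gamma$ which contain neither its first nor its last point. The central estimate of the paper is

\begin{proposition}\label{P:bridges}
For almost every $\zeta$ and every $\eps>0$ there is $C_{\eps,\zeta}$ such that all segments of $X_\zeta$ satisfy
\[
\sum_{j\geq0}h_j\,b_j(\gamma)\leq\eps N(\gamma)+C_{\eps,\zeta}(1+|\gamma|).
\]
\end{proposition}

We construct weights in section~\ref{SS:weights}, use them to prove this in section~\ref{SS:pfbridges}, and deduce \SR\ in section~\ref{SS:pfSR}.

A \emph{visit} of a segment is a maximal run of consecutive points of depth greater than $h_0$. Its \emph{height} is its largest depth. By (a), the points of a visit with depth greater than a given number are consecutive, and a visit of height $H$ has at most $CH$ points. Let $\nu_j$ be the number of visits of height greater than $h_j$. Since $X_\zeta$ is bounded away from zero on compact subsets of $\Mo$,
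\begin{equation}\label{E:shallow}
\#\{t\mid\ell(x_t)\leq D\}\leq C_D(1+|\gamma|),\qquad b_j\leq\nu_0\leq C(1+|\gamma|).
\end{equation}

\subsection{Construction of the weights}\label{SS:weights}

Keep $\eps$ as in section~\ref{SS:bridge}, and let $j_0$ be large. For $j\geq j_0$ we define weights $w_j(u;\zeta)$, Borel in $\zeta$, for all $\zeta\in\Omega$. For a function on words which carries the index $j$, square brackets denote the sum over the words that $\delta_j$--shadow a segment, as in $w_j[\gamma]$. We put
\[
e_j(\gamma):=\bigl(\eps+\eps^2m_j(\gamma)+m_j'(\gamma)\bigr)h_j.
\]
Let $w_{j_0}$ be the weight of Lemma~\ref{L:start} for $N_0=2^{j_0}$ and $\delta=\delta_{j_0}$. We pass from $w_j$ to $w_{j+1}$ in three steps.

\smallskip
\emph{Step 1: increasing the weight of bridges.} Set
\[
v_j(u;\zeta):=w_j(u;\zeta^{(j)})\sum_{m\geq0}e^{\kappa h_j-2\eps^2h_j(m+1)}\,\mathbf 1_{E_j(u,m)}(\zeta).
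\]
Only words starting in $\{|\ell-h_j|\leq\Lambda+1\}$ contribute, and their total weight is at most $C$. The first factor depends only on $\zeta^{(j)}$. So Lemma~\ref{L:bridge} shows that the expectation of $\sum_uv_j(u;\zeta)$ is at most $e^{-\kappa h_j}$. Hence the event
\[
\Omega_j:=\Bigl\{\zeta\Bigm|\sum_uv_j(u;\zeta)\leq1\Bigr\}
\]
has probability at least $1-e^{-\kappa h_j}$. It depends only on $\zeta^{(j+1)}$. Define a weight by $w_j^+:=(w_j+v_j)/2$ on $\Omega_j$, and $w_j^+:=w_j$ elsewhere.

Always $w^+_j\geq w_j/2$. If $\zeta\in\Omega_j$, and $\gamma$ is a $j$--bridge with at most $2^j$ points and $m_j'(\gamma)=0$, then also
\begin{equation}\label{E:bonus}
w_j^+[\gamma;\zeta]\geq e^{\kappa h_j-Ce_j(\gamma)}\,w_j[\gamma;\zeta^{(j)}].
\end{equation}

\emph{Step 2: concatenation.} If consecutive letters of $u$ are at distance at most $\Lambda+1$, set
\[
\hat w_j(u):=\sum_{r\geq1}\ \sum_{u=u_1\cdots u_r}\ \prod_{i=1}^rc\,w_j^+(u_i).
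\]
Otherwise set $\hat w_j(u):=0$. We take $c$ so small that $cw_j^+$ gives mass at most $1/2$ to the words starting in any ball of radius $\Lambda+1$. Summing over $u_r,\dots,u_1$ in turn shows that $\hat w_j$ is a weight. For every division of a segment into consecutive pieces,
\begin{equation}\label{E:concat}
\hat w_j[\gamma]\geq\prod_Ic\,w_j^+[\gamma_I].
\end{equation}

\emph{Step 3: refinement.} Let $u$ have at most $2^{j+1}$ letters, and let $m,m'\geq0$. Consider the segments at distance at most $\delta_j$ from $u$ with $m_j\leq m$ and $m_j'\leq m'$. By Proposition~\ref{P:cover} and \eqref{E:pref} there is a list of at most
\[
e^{\eps^2h_j(m+1)}(2/\delta_{j+1})^{n+m'}
\]
words, all within distance $1$ of $u$, such that each of these segments is $\delta_{j+1}$--shadowed by a word of the list. Take the first such list in a fixed enumeration of the non-empty finite sets of words. The pairs consisting of a parameter $\zeta$ and one of its segments as above form a compact set. So a given list is suitable for an open set of $\zeta$, and the choice is Borel.

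Spread the mass $c\,2^{-m-m'}\hat w_j(u)$ evenly over the list. The sum over all $u,m,m'$ defines $w_{j+1}$, which is a weight if $c$ is small. For every segment with at most $2^{j+1}$ points,
\begin{equation}\label{E:refine}
w_{j+1}[\gamma]\geq e^{-Ce_j(\gamma)}\,\hat w_j[\gamma].
\end{equation}

\subsection{Proof of Proposition~\ref{P:bridges}}\label{SS:pfbridges}

Define a division $\mathcal P_j(\gamma)$ of a segment by cutting between $t$ and $t+1$ in two cases: when $2^j$ divides $t+1$, and when for some $i\geq j$ exactly one of $\ell(x_t)$, $\ell(x_{t+1})$ exceeds $h_i$. Pieces keep their indexing. The division $\mathcal P_j$ refines $\mathcal P_{j+1}$. Call $\gamma$ a \emph{$j$--block} if $\mathcal P_j(\gamma)$ has only one piece. A $j$--block has at most $2^j$ points.

We define the cost of a block recursively. With $D$ from Lemma~\ref{L:start} and a large constant $C$, a $j_0$--block costs $Q_{j_0}(\gamma):=C\eps h_{j_0}$, plus $\log D$ if it starts in $\{\ell\leq D\}$. A $(j+1)$--block costs
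\[
Q_{j+1}(\gamma):=Ce_j(\gamma)+\sum_{\gamma'\in\mathcal P_j(\gamma)}\Bigl(Q_j(\gamma')+Ce_j(\gamma')-\kappa h_j\mathbf 1_{\{\gamma'\text{ is a $j$--bridge}\}}\Bigr).
\]
We claim that, for all $\zeta\in\bigcap_{j_0\leq i<j}\Omega_i$ and all $j$--blocks $\gamma$ of $X_\zeta$,
\begin{equation}\label{E:claim}
w_j[\gamma;\zeta]\geq e^{-Q_j(\gamma)}.
\end{equation}

For $j=j_0$ this is Lemma~\ref{L:start}. Assume it for $j$, and let $\zeta\in\bigcap_{j_0\leq i\leq j}\Omega_i$. By \eqref{E:concat} and \eqref{E:refine}, it suffices to bound $-\log(c\,w_j^+[\gamma';\zeta])$ by the summand in the definition of $Q_{j+1}$, for each $j$--block $\gamma'$. If $\gamma'$ is not a $j$--bridge, use $w_j^+\geq w_j/2$. The same inequality suffices if $m_j'(\gamma')\geq1$, because then $e_j(\gamma')\geq h_j$.

In the remaining case we use \eqref{E:bonus} and the induction hypothesis for the parameter $\zeta^{(j)}$. This parameter lies in $\Omega_i$ for $j_0\leq i<j$, since $\Omega_i$ depends only on $\zeta^{(i+1)}$. Moreover, $\gamma'$ lies in $\{\ell\leq h_j\}$. So it is also a segment for $\zeta^{(j)}$, and its pieces have the same singular values. For $i<j$ the same pieces are $i$--bridges. Thus $Q_j(\gamma')$ is the same for both parameters, and \eqref{E:claim} is proved.

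Now let $\zeta\in\bigcap_{j\geq j_0}\Omega_j$, and let $\gamma=(x_0,\dots,x_{N-1})$ be any segment. If $\gamma$ is a single visit, then all $b_j$ vanish. Otherwise each visit is adjacent to a point of depth at most $h_0$. Its height is then at most $C$ times the number of its points, and so $\sum_ih_i\nu_i\leq CN$. Counting cuts gives
\[
|\mathcal P_j(\gamma)|-1\leq N2^{-j}+2\sum_{i\geq j}\nu_i.
\]
Since $1<\beta<2$, it follows that $\sum_jh_j(|\mathcal P_j(\gamma)|-1)\leq CN$.

Let $j_1\geq j_0$ be the first index for which $\gamma$ is a block. If $j_1=j_0$, then $b_j=0$ for $j\geq j_0$, and \eqref{E:shallow} suffices. Assume $j_1>j_0$. For $j_0\leq j<j_1$ we have $|\mathcal P_j|\leq2(|\mathcal P_j|-1)$. Lemma~\ref{L:sing} therefore gives
\begin{multline*}
\sum_{j_0\leq j<j_1}\Bigl(\sum_{\gamma'\in\mathcal P_j}e_j(\gamma')+\sum_{\gamma'\in\mathcal P_{j+1}}e_j(\gamma')\Bigr)\\
\leq2\sum_{j_0\leq j<j_1}h_j\bigl(\eps|\mathcal P_j|+\eps^2m_j(\gamma)+m_j'(\gamma)\bigr)\leq C\eps N.
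\end{multline*}
The costs of the $j_0$--blocks add up to at most $C\eps N+C_D(1+|\gamma|)\log D$.

A bridge counted in $b_j$ is a piece of $\mathcal P_j$, unless it is cut at a multiple of $2^j$. There are at most $N2^{-j}$ such exceptions, and $\sum_{j\geq j_0}h_j2^{-j}\leq\eps$ for large $j_0$. Also $b_j=0$ for $j\geq j_1$. Since $w_{j_1}$ is a weight, \eqref{E:claim} implies $Q_{j_1}(\gamma)\geq0$. Unwinding the recursion we get
\[
\kappa\sum_{j\geq j_0}h_jb_j(\gamma)\leq C\eps N+C_D(1+|\gamma|)\log D.
\]
The terms with $j<j_0$ are covered by \eqref{E:shallow}.

So the asserted inequality, with $C\eps$ in place of $\eps$, holds outside a set of measure at most $\sum_{j\geq j_0}e^{-\kappa h_j}$. As $j_0$ is arbitrarily large, it holds almost surely. Finally let $\eps$ run through a sequence tending to zero.\qed

\subsection{Proof of the first part of Theorem~\ref{T:main}}\label{SS:pfSR}

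Fix $\zeta$ as in Proposition~\ref{P:bridges}. Constants may now depend on $\zeta$.

List the visits of $\gamma$ of height greater than $h_j$ in order. A strictly decreasing sequence of indices has at most $n+1$ terms. So the index fails to decrease for at least $\nu_j/(n+1)-1$ consecutive pairs. Each of these pairs encloses a $j$--bridge, unless one of its two visits has height at most $h_{j+1}$. With $\tilde\nu_j:=\max(\nu_j-n-1,0)$ we obtain
\[
b_j\geq\frac{\tilde\nu_j}{n+1}-2(\tilde\nu_j-\tilde\nu_{j+1}).
\]
If $\tilde\nu_{j+1}=0$ this holds because the right hand side is not positive. Summation by parts and the choice of $\beta$ give
\[
\sum_jh_jb_j\geq\frac1{2(n+1)}\sum_jh_j\tilde\nu_j-2h_0\nu_0.
\]

Let $S(\gamma)$ be the sum of the heights of all visits except the $n+1$ highest. Then $S\leq\beta\sum_jh_j\tilde\nu_j$. Hence, for every $\eps>0$,
\begin{equation}\label{E:S}
S(\gamma)+\sum_jh_jb_j(\gamma)\leq\eps N(\gamma)+C_\eps(1+|\gamma|).
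\end{equation}
Let $H(\gamma)$ be the largest depth of a point of $\gamma$. By \eqref{E:shallow} we have $N\leq C(1+|\gamma|+S+H)$. One application of \eqref{E:S}, with a small $\eps$, yields a constant $C_1$ with
\begin{equation}\label{E:N}
N(\gamma)\leq C_1\bigl(1+|\gamma|+H(\gamma)\bigr).
\end{equation}

We claim that, for large $K$ and $h\geq K(1+|\gamma|)$, the visits of height greater than $h$ have strictly decreasing indices. Otherwise take two consecutive ones for which the index does not decrease. Let $\gamma'$ run from the last point of depth greater than $h$ in the first of them to the first such point in the second. Then $H(\gamma')\leq h+\Lambda\leq2h$, and so $N(\gamma')\leq3C_1h$. Choose first $\eps$ small and then $K$ large. By \eqref{E:S},
\begin{equation}\label{E:contr}
S(\gamma')+\sum_jh_jb_j(\gamma')<\beta^{-n-3}h.
\end{equation}

In particular, at most $n+1$ visits of $\gamma'$ are higher than $\beta^{-n-3}h$. Consider the $n+2$ largest $j$ with $h_{j+1}\leq h$. They all satisfy $h_j>\beta^{-n-3}h$. So for one of them no visit of $\gamma'$ has its height in $(h_j,h_{j+1}]$. The visits higher than $h_j$ include the first and the last one, so their indices are not strictly decreasing. Hence $b_j(\gamma')\geq1$, which contradicts \eqref{E:contr}. This proves the claim.

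Removing the points of depth greater than $h$ from $\gamma$ now leaves at most $n+2$ segments. By \eqref{E:N} each has at most $2C_1h$ points. Finally, given an arc, prolong it to integer duration and sample it at integer times. By (a), different components of $\{\ell>h\}$ give different visits of height greater than $h-\Lambda$. The time spent in $\{\ell\leq h\}$ is at most the number of points of depth at most $h+\Lambda$. After increasing $K$ we obtain \SR.\qed

\section{Exponential growth}\label{S:EG}

By \SR, a trajectory of length at most $R$ goes deeper than $K(1+R)$ at most once near each zero. The parameters at that depth can therefore be varied without disturbing the earlier part of the trajectory. In sections~\ref{SS:inst} and \ref{SS:volume} this completes the proof of Theorem~\ref{T:main}. Section~\ref{SS:closed} deals with closed trajectories.

Fix $p$ with $q:=\ind(p)\geq1$. Let $\Sigma$ be the sphere $|y|=e^{-h_0}$ in the local unstable manifold of $p$. It has bounded volume, and it depends only on the parameters at $p$. We condition on these parameters. Below, $h$ is a large integer and $k:=h+1$.

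Let $p'\neq p$. The \emph{arrival point} at $p'$ of the trajectory of $a\in\Sigma$ is its first point of depth $h$ near $p'$, if there is one. We call the arrival \emph{steep} if this point lies in $\mathcal C^+_{p',k}$. Up to its arrival the trajectory is independent of $\zeta_{p',k}$.

\subsection{Instantons}\label{SS:inst}

Let $\ind(p')=q-1$. If $q=1$ there are at most two instantons, and they are transversal. So assume $q\geq2$.

For an integer $K$, let $\Sigma_{K,h}$ be the set of $a\in\Sigma$ which arrive steeply at $p'$ in time less than $Kh$. A steep arrival is transversal to $\{\ell=h\}$, with angle bounded from below. Thus $\Sigma_{K,h}$ is open, and the arrival point $\Phi(a)$ is a $C^1$ function of $a$ with derivative at most $e^{C_Kh}$.

Let $\xi\in(-1,1)^{q-1}$ be the $y$--component of $\zeta_{p',k}$, and fix all other parameters. By Lemma~\ref{L:shell}(3), the solutions $(a,\xi)$ of
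\begin{equation}\label{E:inst}
\Theta^+(\Phi(a),\zeta)=0
\end{equation}
form the graph of a $C^1$ map $a\mapsto\xi(a)$. It is defined on an open subset of $\Sigma_{K,h}$, and its derivative is at most $e^{C_Kh}$. Source and target have the same dimension. By the area formula, the expected number of solutions $a$ is at most $e^{C_Kh}$, and almost every $\xi$ is a regular value. At a regular value the corresponding instantons are transversal. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for every $K$ and all large $h$, there are at most $e^{(C_K+1)h}$ solutions.

Now suppose $X_\zeta$ satisfies \SR\ with a constant less than $K$. Let $h\geq K(1+R)+1$. An instanton from $p$ to $p'$ of length at most $R$ meets $\{\ell>h-1\}$ only at its two ends. So it arrives at $p'$ on the local stable manifold, less than $Kh$ time units after crossing $\Sigma$. It therefore gives a solution of \eqref{E:inst}. This proves transversality and part (1) of \EG.

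\begin{remark}\label{R:MS}
Suppose the stable and unstable manifolds of all $X_\zeta$ are smooth on $\Mo$. For arbitrary $p\neq p'$, the left hand side of \eqref{E:inst} is then smooth, and it is a submersion in the $y$--component of $\zeta_{p',k}$. Every trajectory from $p$ to $p'$ solves \eqref{E:inst} for some $K$ and $h$. By Sard's theorem, $W_p^-$ and $W^+_{p'}$ are almost surely transversal.
\end{remark}

\subsection{Unstable manifolds}\label{SS:volume}

For $x$ near $p'$ with $\ell(x)>k+1$, let $G_{p'}(x)$ be the integral of $\mathcal J(x,t)$ over the time until the trajectory leaves $\{\ell>k+1\}$. This function is independent of $\zeta_{p',k}$, and $\int G_{p'}\,dx\leq C$ by Lemma~\ref{L:passage}.

Let $\pi=(p_1,\dots,p_r)$ be a possibly empty sequence of distinct zeros different from $p$. Suppose the trajectory of $a$ arrives steeply at $p_1,\dots,p_r$, in this order. Let $x_i$ be its position $t_*$ time units after the arrival at $p_i$, and set
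\[
G_\pi(a):=\prod_{i=1}^rG_{p_i}(x_i).
\]
For all other $a$ set $G_\pi(a):=0$.

Among these conditions and factors, only the last factor depends on $\zeta_{p_r,k}$. By Lemma~\ref{L:shell}(2), the conditional distribution of $x_r$ has density at most $e^{Ch}$. Integrating over $\zeta_{p_r,k}$ therefore bounds the expectation of $G_\pi(a)$ by $e^{Ch}$ times that of $G_{(p_1,\dots,p_{r-1})}(a)$. By induction, the expectation of $\sum_\pi\int_\Sigma G_\pi\,da$ is at most $e^{Ch}$. Hence, almost surely,
\begin{equation}\label{E:G}
\sum_\pi\int_\Sigma G_\pi\,da\leq e^{(C+1)h}\qquad\text{for all large }h.
\end{equation}

Let $J(a,t)$ be the Jacobian of $(a,t)\mapsto\ph_ta$ with respect to the metric of $M$. As $X_\zeta$ is $C^1$, we have $J(a,0)\leq C$ and $|\partial_t\log J|\leq C$. Assume \SR, let $h\geq K(1+R)+1$, and follow the trajectory of $a$ while its length from $p$ is less than $R$. It enters $\{\ell>h-1\}$ at most $n$ times, near distinct zeros different from $p$.

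If such a passage does not reach depth $h$, or arrives without being steep, then its depth is at most $h+C$, by (b). Its duration is then bounded, by (a). After a steep arrival, call the time from $x_i$ until the exit from $\{\ell>k+1\}$ an \emph{inner interval}. By Lemma~\ref{L:passage}, the integral of $J$ over this interval is at most $Ce^hG_{p_i}(x_i)$ times the value of $J$ at its beginning. Its duration is at least $1/\Lambda$. So the same bound holds for the value of $J$ at its end, if it has one.

The time outside the inner intervals is at most $Kh+C$. Altogether,
\[
\int J(a,t)\,dt\leq e^{C_Kh}\sum_\pi G_\pi(a).
\]
Integrate over $\Sigma$, use \eqref{E:G}, and add the volume of the disk bounded by $\Sigma$. This gives part (2) of \EG, and Theorem~\ref{T:main} is proved.\qed

\subsection{Proof of Proposition~\ref{P:NP}}\label{SS:closed}

We use the notation of section~\ref{SS:cyl} for the single vector field $X$. The time which an arc spends in $\{\ell\leq h_0+1\}$ is at most $C$ times its action. Between two passages through $\{\ell>h_0+1\}$ it spends a definite time there, by (a), and each passage has bounded length. Hence $|\gamma|\leq C(1-\omega(\gamma))$. The assertions about trajectories joining zeros follow from this, \SR\ and \EG. No closed trajectory stays in $U_p$, so the actions of closed trajectories are bounded from below by some $c>0$.

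Let $R\geq0$, $h:=C_2(1+R)$ and $\rho:=e^{-C_3h}$, where first $C_2$ and then $C_3$ are large. Let $0<-\omega(\fc)\leq R$. Consider the pairs $(x,t)\in M\times[0,\infty)$ for which $x$ and $\ph_tx$ are within $\rho$ in the metric of $M$. Let $\mathcal U_\fc$ consist of those pairs whose arc, closed up by the short geodesic, lies in $\fc$. These sets are disjoint, and they are open and closed in the set of all such pairs. Their arcs have action at most $R+C$, and hence length at most $C(1+R)$.

We claim that these arcs stay in $\{\ell<h+1\}$. Otherwise let $t_1$ be the first time at which the depth is at least $h+1$. By \SR\ we have $t_1\leq K(h+1)$. If $t_1=0$, then $\ph_tx$ has depth greater than $h$ near the same zero. If $t_1>0$, then the trajectories of $x$ and $\ph_tx$ stay within cylindrical distance $1/2$ for time $t_1$, by the choice of $\rho$. In both cases the arc prolonged to time $t+t_1$ has length at most $C(1+R)$. It has depth greater than $h$ near the same zero at the times $t_1$ and $t+t_1$. By \SR\ it stays near that zero in between. Then $\fc$ is trivial, a contradiction.

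So all the $\mathcal U_\fc$ are compact subsets of $\{\ell\leq h+1\}\times(0,K(h+1)]$. In particular $\mathbb P(\fc)$ is defined.

Let $\tau$ be a Thom form of the diagonal in $M\times M$, twisted by the orientation bundle. We may take it supported within distance $\rho/2$ of the diagonal, with $|\tau|\leq C\rho^{-n}$. With $F(x,t):=(x,\ph_tx)$ we have
\[
\int_{\mathcal U_\fc}\omega\wedge F^*\tau=\pm\,\omega(\fc)\,\mathbb P(\fc).
\]
Indeed, both sides are unchanged by small perturbations of $X$ with compact support in $\Mo$. So we may assume that the closed trajectories in $\mathcal U_\fc$ are non-degenerate. Then $F$ is transversal to the diagonal, and the integral equals that of $\omega$ over the preimage of the diagonal. A closed trajectory $\gamma$ contributes one circle. Up to a universal sign it is oriented by $\operatorname{sign}\det(1-P_\gamma)\,X$, and the integral of $\omega$ over it in the direction of $X$ is $\omega(\fc)/\mult(\gamma)$.

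On the union of the $\mathcal U_\fc$ the integrand is at most $e^{Ch}$. Summing over $\fc$ gives $c\sum_{-\omega(\fc)\leq R}|\mathbb P(\fc)|\leq e^{Ch}$.\qed

\section{Proof of Theorems~\ref{T:smooth} and \ref{T:metric}}\label{S:prev}

Both theorems follow from Theorem~\ref{T:main} by the same argument. We give it first, and then check its hypotheses in the two cases.

\subsection{The common argument}\label{SS:common}

Suppose that to each point $a$ of an affine space over $V$ there is assigned a $C^1$ vector field $X[a]$, continuously. Assume that for $a\in\mathcal O$ it satisfies \AL, with fixed zeros and matrices $A_p$. Suppose also that there is a continuous map $v:\Omega\to V$ with
\[
X[a+v(\zeta)]=X[a]+Y_\zeta,
\]
where \eqref{E:noise} is taken with $k_*=0$. We claim that \SR\ and \EG\ for $X[a]$ are prevalent in $\mathcal O$, with respect to the image of the measure on $\Omega$.

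Fix $a$. For each $k_1$ consider the values of $(\zeta_{p,k})_{k<k_1}$ such that $a+v(\zeta)\in\mathcal O$ whatever the other parameters are. By continuity, the resulting cylinders exhaust $\{\zeta\mid a+v(\zeta)\in\mathcal O\}$. On each of them, absorb the terms with $k<k_1$ into the unperturbed field and apply Theorem~\ref{T:main} with $k_*=k_1$. By Fubini's theorem the exceptional parameters form a null set.

The exceptional subset of $\mathcal O$ is Borel. Indeed, the flow, its derivative and the local invariant manifolds depend continuously on $a$. For a fixed constant, a failure of \SR, of transversality, or of the bound on instantons is witnessed by finitely many points and numbers satisfying an $F_\sigma$ condition. These range over a $\sigma$--compact space, so the failure occurs on an $F_\sigma$ set. The volumes in \EG\ are lower semicontinuous.

\subsection{Proof of Theorem~\ref{T:metric}}

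Set $X[g]:=-g^{-1}\omega$. For $g\in\mathcal G$ this field satisfies \AL. Its linearization at a zero is diagonalizable and independent of $g$. In the punctured chart let $W$ be the Euclidean dual of $\omega$ divided by $|\omega|^2$. Then $\omega(W)=1$ and $\partial^aW=O(|x|^{-1-|a|})$. The symmetric tensor
\[
v(\zeta):=\omega(Y_\zeta)\,W\otimes W-Y_\zeta\otimes W-W\otimes Y_\zeta
\]
satisfies $-v(\zeta)\omega=Y_\zeta$ and $\partial^av(\zeta)=O(|x|^{\alpha-|a|})$. Since $\alpha'<\alpha$, it depends continuously on $\zeta$ in the Fr\'echet space defining $\mathcal G$. Now apply section~\ref{SS:common} and Proposition~\ref{P:NP}.\qed

\subsection{Proof of Theorem~\ref{T:smooth}}\label{SS:pfsmooth}

Write $x=r\varsigma$ with $|\varsigma|=1$, and $Q:=\langle\varsigma,A\varsigma\rangle$. Then $\omega(X_0)$ is a negative constant multiple of $r^4(1-Q^2)+r^6Q^2$, which is at least $r^6$ for $r\leq1$. A vector field vanishing to sixth order changes this by $O(r^7)$. So $\mathcal V$ is open, and a partition of unity shows that it is non-empty.

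Let $\Psi$ be a homeomorphism of $M$ which is the identity outside the unit balls, is radial inside them, is a diffeomorphism of $\Mo$, and satisfies $|\Psi(x)|=\exp(-1/(2r^2))$ for small $r$. Let $\varrho$ be a smooth function, positive on $\Mo$ and equal to $r^2$ near the zeros. To a smooth field $X$ with the five jet of $X_0$ we assign
\[
\hat X:=\Psi_*(X/\varrho).
\]
Near a zero, the equations of $X/\varrho$ are
\begin{equation}\label{E:polar}
\dot\varsigma=A\varsigma-Q\varsigma+O(r^3),\qquad\dot r=r^3Q+O(r^4),
\end{equation}
with remainders smooth in $(r,\varsigma)$. The depth of $\Psi(x)$ is $\ell=1/(2r^2)$, and so $\dot\ell=-Q+O(r)$. Without the remainders these are the equations of $Ax$ in the coordinates $(\ell,\varsigma)$. Since $\partial_\ell=-r^3\partial_r$, the remainders tend to zero with all derivatives in these coordinates. Hence $\hat X$ satisfies \AL\ for $X\in\mathcal V$, and $\Psi_*\omega$ is a Lyapunov form for it.

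Put $v(\zeta):=\varrho\,\Psi^*Y_\zeta$. Each derivative of this field is bounded by a power of $1/r$ times $\exp(-\alpha/(2r^2))$. Thus $v(\zeta)$ is smooth on $M$, flat at the zeros, and continuous in $\zeta$ for the $C^\infty$--topology. Adding $v(\zeta)$ to $X$ adds $Y_\zeta$ to $\hat X$.

By section~\ref{SS:common} and Proposition~\ref{P:NP}, the field $\hat X$ satisfies \NP\ for a prevalent $X\in\mathcal V$. A diffeomorphism of $\Mo$ and a change of time preserve instantons, transversality, actions and Fuller indices. So $X$ satisfies \NP\ too.

For the remaining transversality we check the hypothesis of Remark~\ref{R:MS}. The smooth system \eqref{E:polar} vanishes on the sphere $\{r=0,\ \varsigma^y=0\}$. At a point of this sphere its linearization has the eigenvalue $2$ with multiplicity $\ind(p)$, and all other eigenvalues are zero. For every finite $s$ there is a local center manifold of class $C^s$ and dimension $n-\ind(p)$. It contains all forward trajectories which stay near the point \cite{HPS}.

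A trajectory in the local stable manifold which starts close to the point does stay near it. Indeed, $r$ decreases and $\varsigma^y$ remains small, by (b). The direction of $\varsigma^z$ changes by $\int O(r^3)\,dt=O(r)$. By equality of dimensions, $W_p^+\setminus\{p\}$ is of class $C^s$ near $p$. By invariance under the flow it is of class $C^s$ everywhere, for every $s$. The same holds for $W_p^-$. Remark~\ref{R:MS} and the argument of section~\ref{SS:common} complete the proof.\qed

\smallskip
Finally we justify the statement following Theorem~\ref{T:smooth}. Let $X'$ be smooth, with $\omega(X')<0$ on $\Mo$ and $X'=Ax$ near the zeros. Choose $\Psi$ supported where $X'$ is linear. There $\Psi^*X'$ has the equations $\dot\varsigma=A\varsigma-Q\varsigma$ and $\dot r=b(r)Q$ with $b>0$, so that $r^2Q$ increases strictly. Hence $\varrho\,\Psi^*X'$ belongs to $\mathcal V$, and it has the same counting functions as $X'$.

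\appendix

\section{Proof of Proposition~\ref{P:cover}}\label{A:cover}

We reduce the orbit equation to at most $m$ polynomial equations of bounded degree, and then count the cubes of a grid which meet their regular zeros. Put $r:=2s+6$. Constants may depend on $s$, and $\delta$ is small in terms of $s$.

Choose a segment in $\Gamma$, and use normal coordinates at its points. The members of $\Gamma$ become zeros $v\in V:=\R^{nN}$ of
\[
F(v):=\bigl(v_{t+1}-f_t(v_t)\bigr)_t\in W:=\R^{n(N-1)}.
\]
Here $f_t(0)=0$, and the $f_t$ have uniformly bounded derivatives. In the Euclidean norm, $|v|\leq4\Lambda\delta\sqrt N\leq\delta^{3/4}/2$ on $\Gamma$. The operator $dF(v)$ differs from the corresponding $D_\gamma$ by composition with maps close to isometries.

Let $P$ be the Taylor polynomial of $F$ of degree $r$. On $\Gamma$ we have $|P|\leq\delta^r$ and $|dP-dF|\leq C\delta^r$. On the complex unit ball $|d^2P|\leq C$. These constants do not depend on $N$, because the nonlinear terms act on each $v_t$ separately.

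\smallskip
\emph{Reduction to few variables.} The singular value decomposition of $D:=dF(0)$ gives orthogonal splittings $V=V_0\oplus V_1$ and $W=W_0\oplus W_1$ with $DV_i\subseteq W_i$. They can be chosen so that $D_1:V_1\to W_1$ is invertible with $|D_1^{-1}|\leq\delta^{-1/4}$, and
\[
m_0:=\dim W_0\leq m,\qquad d:=\dim V_0=m_0+n.
\]
Write $v=(a,b)$, and let $\pi_i$ be the projection onto $W_i$. For complex $a,b$ of norm at most $\delta^{1/2}$, the map
\[
(a,b)\longmapsto b-D_1^{-1}\pi_1P(a,b)=-D_1^{-1}\pi_1(P-D)(a,b)
\]
has norm at most $C\delta^{3/4}$ and Lipschitz constant at most $C\delta^{1/4}$. So the equation $\pi_1P(a,b)=0$ has a unique solution $b(a)$ in this ball. It is holomorphic, $1$--Lipschitz, and real for real $a$.

Set $G^*(a):=\pi_0P(a,b(a))$, so that $|G^*|\leq1$. Let $G$ be its Taylor polynomial of degree $4r+8$. Cauchy's estimates give, for $|a|\leq\delta^{3/4}$,
\[
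|G-G^*|+|dG-dG^*|\leq\delta^r,\qquad|d^2G|\leq\delta^{-2}.
\]
For $v=(a,b)\in\Gamma$, the contraction property yields
\begin{equation}\label{E:close}
|b-b(a)|\leq\delta^{r-1},\qquad|G(a)|\leq\delta^{r-1},\qquad|dP(a,b(a))-dF(v)|\leq\delta^{r-1}.
\end{equation}

A covector $\xi_0$ on $W_0$ extends uniquely to a covector $\xi$ on $W$ such that $\xi\circ dP(a,b(a))$ vanishes on $V_1$. Then $|\xi|\geq|\xi_0|$ and $|\xi\circ dP|=|\xi_0\circ dG^*|$. By min--max, $dG^*(a)$ has no more singular values below any given level than $dP(a,b(a))$ has. Consequently at most $m'$ of the $m_0$ singular values of $dG(a)$ are less than $\delta^s/4$.

\smallskip
\emph{Passing to regular zeros.} Let $e:=\max(m_0-m',0)$, and fix orthonormal coordinates on $V_0$ and $W_0$. For a set $I$ of $e$ components of $G$, let $Z_I\subseteq V_0$ be the set of zeros of $G_I$ at which $dG_I$ is onto. It is a manifold of dimension $d-e\leq n+m'$. For $e=0$ it is all of $V_0$.

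We claim that, for $(a,b)\in\Gamma$, the point $a$ lies within $\delta^{s+1}$ of some $Z_I$. Assume $e>0$. Choose $e$ rows of $dG(a)$ which span a parallelepiped of maximal volume. If one of them has distance $\varrho$ from the span of the other $e-1$, then by maximality every row of $dG(a)$ is within $\varrho$ of that span. The $e$--th largest singular value is then at most $\varrho\sqrt{m_0}$. So $\varrho\geq\delta^s/(4\sqrt{m_0})$ for each chosen row.

It follows that $dG_I(a)$ has a right inverse of norm at most $4m_0\delta^{-s}\leq\delta^{-s-1}$. Since $\delta^{r-1}\cdot\delta^{-2}\cdot\delta^{-2s-2}=\delta$, Newton's method gives a point of $Z_I$ within $2\delta^{r-s-2}\leq\delta^{s+1}$ of $a$. This proves the claim.

\smallskip
\emph{Counting cubes.} Divide $V_0$ into closed cubes of side $\eta/(10\sqrt d)$. Call the affine spans of their faces \emph{planes}, including $V_0$ itself. After a generic translation of the grid, no plane of codimension greater than $n+m'$ meets any $Z_I$.

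The intersection of $Z_I$ with a plane is the projection of the real algebraic set defined over that plane by
\[
G_I=0,\qquad\tau\det(dG_I\,dG_I^{\mathsf T})=1.
\]
These equations have degree at most $Cd$, in at most $d+1$ variables. By Milnor's theorem \cite{M64}, a real algebraic set in $\R^k$ defined by polynomials of degree at most $\Delta$ has at most $\Delta(2\Delta-1)^{k-1}$ components. So each intersection has at most $(Cd)^{d+1}$ components.

If a cube meets $Z_I$, take a face of minimal dimension which meets $Z_I$. The relative boundary of this face misses $Z_I$. Hence its relative interior contains a whole component of the intersection of $Z_I$ with its plane. That component determines the face, and the face belongs to at most $2^d$ cubes.

The cubes which meet the unit ball involve at most $(Cd)^d\eta^{-n-m'}$ planes of codimension at most $n+m'$. There are at most $2^d$ sets $I$. So at most $(Cd)^{Cd}\eta^{-n-m'}$ of these cubes meet some $Z_I$. As $d\leq\min(nN,m+n)$, this number is at most $(2N)^{C_s(m+1)}\eta^{-n-m'}$.

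Assign to each $(a,b)\in\Gamma$ one of these cubes within $\delta^{s+1}$ of $a$. By \eqref{E:close} and the Lipschitz bound for $b(a)$, two members of $\Gamma$ with the same cube differ by at most $\eta/2$ in $V$. Their distance is therefore at most $\eta$.\qed

\end{document}
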